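\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\title{A Short Proof of the Subordinacy Theorem on Star-Like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Levi's theorem describing supports for the singular and absolutely continuous parts of a Jacobi matrix on a star-like graph in terms of subordinate solutions. Both parts follow from one elementary estimate on approximate eigenvectors. The proof uses neither half-line subordinacy theory nor Poltoratskii's theorem, and it also yields Levi's bound on the multiplicity of the singular spectrum.
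\end{abstract}

\section{Introduction}
This note concerns Jacobi matrices on \emph{star-like} graphs. Such a graph $G$ is obtained from a finite connected graph $C$ by attaching a half-line $G_v=\{v=v_1,v_2,v_3,\ldots\}$ to each vertex $v$ of a non-empty set $V_0\subseteq C$. A Jacobi matrix on $G$ is an operator
\begin{equation}\label{op_eq}
	(Jf)(x)=\sum_{y\sim x}a_{xy}f(y)+b_xf(x)
\end{equation}
whose coefficients are real and bounded, with $a_{xy}=a_{yx}\neq0$. It is bounded and self-adjoint on $\ell^2(G)$. We write $P$ for its projection-valued spectral measure, and $P=P_s+P_{ac}$ for the Lebesgue decomposition. The problem is to locate $P_s$ and $P_{ac}$ by means of the real-valued, not necessarily square summable, solutions of
\begin{equation}\label{ev_eq}
	J\psi=E\psi,\qquad E\in\mathbb{R}.
\end{equation}

For half-line operators this problem was solved by Gilbert and Pearson \cite{GP} in the continuum and by Khan and Pearson \cite{KP} for Jacobi matrices. Gilbert \cite{G} treated the whole line, and Jitomirskaya and Last \cite{JL} made the half-line theory quantitative. The central notion in these works is the following.

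A \emph{solution on $G_v$} is a real function on $G_v$ which satisfies \eqref{ev_eq} at $v_n$ for all $n\geq2$. No boundary condition is imposed, so these solutions form a two-dimensional space. For a function $f$ on $G_v$ and $L\in\mathbb{N}$, put $\|f\|_L^2=\sum_{n=1}^L|f(v_n)|^2$.

\begin{definition}\label{sub_def}
A non-zero solution $\psi$ on $G_v$ is \emph{subordinate} if $\|\psi\|_L/\|\varphi\|_L\to0$ as $L\to\infty$ for every solution $\varphi$ on $G_v$ which is linearly independent of $\psi$. A non-zero solution of \eqref{ev_eq} on $G$ is \emph{subordinate} if its restriction to each half-line is either subordinate or zero.
\end{definition}

It is customary to extend $\|f\|_L^2$ to real $L$ by linear interpolation. This gives the same notion, since a quotient of positive affine functions is monotone. We say that a measure is \emph{supported} on a set if it vanishes outside some Borel subset of that set. Our aim is a simple proof of the main theorem of Levi \cite{L1}.

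\begin{theorem}\label{main_thm}
Let $J$ be a Jacobi matrix on a star-like graph $G$. Then $P_s$ is supported on
\[
	S=\{E\in\mathbb{R}:\text{\eqref{ev_eq} has a subordinate solution on }G\},
\]
and $P_{ac}$ is supported on
\[
	N=\bigcup_{v\in V_0}\{E\in\mathbb{R}:\text{\eqref{ev_eq} has no subordinate solution on }G_v\}.
\]
\end{theorem}

The argument also gives the second theorem of \cite{L1}. Let $N_J$ be the spectral multiplicity function of $J$. Let $S(E)$ consist of $0$ and the subordinate solutions on $G$ at energy $E$. This is a vector space, because two subordinate solutions on the same half-line must be proportional.

\begin{theorem}\label{mul_thm}
For $P_s$-almost every $E$ we have $N_J(E)\leq\dim S(E)$.
\end{theorem}

The proof in \cite{L1} cuts $G$ into half-lines and expresses the resolvent on $C$ through their $m$-functions by a Schur complement formula. It then takes limits of quotients of Borel transforms, using theorems of Kac \cite{Kac} and Poltoratskii \cite{Pol}. Finally, a case analysis converts the limits of the $m$-functions into subordinacy by means of the half-line theory. The later works \cite{L2,LM} show that the generalized eigenfunctions of the singular part are subordinate, and they too rely on Poltoratskii's theorem and on the half-line theory.

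None of these tools is needed here. We consider vectors $w^\epsilon\in\ell^2(G)$ which solve \eqref{ev_eq} outside $C$ up to a relative error $\epsilon$, and show that the size of $\epsilon\|w^\epsilon\|^2$ governs the subordinacy of their pointwise limit (Lemma \ref{key_lemma}). Taking $w^\epsilon$ to be a multiple of $P([E-\epsilon,E+\epsilon])\delta_o$, with $o\in C$, gives the singular part of Theorem \ref{main_thm}. Taking $w^\epsilon=(J-E-i\epsilon)^{-1}\delta_o$ gives the absolutely continuous part. Apart from the spectral theorem, we use only differentiation of measures and Fatou's theorem on boundary values.

Two ideas are borrowed. Variation of parameters, at the scale where $\epsilon\|\psi\|_L\|\varphi\|_L$ is of order one, is the mechanism of \cite{GP,KP}, and we use it in essentially the form given in \cite{JL}. The construction of generalized eigenfunctions by differentiating the spectral measure is classical \cite{Ber}. In \cite{GP,KP,JL} the estimate is applied to the Weyl solution of a half-line operator. What is new here, to our knowledge, is to apply it to arbitrary approximate eigenvectors on the whole graph, and in particular to spectral projections.

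Section 2 fixes notation and states the two standard theorems we quote. Theorem \ref{main_thm} is proved in Section 3 and Theorem \ref{mul_thm} in Section 4. Section 5 records two consequences.

\section{Preliminaries}
\subsection{Derivatives and Borel Transforms of Measures}
All measures in this subsection are finite Borel measures on $\mathbb{R}$. Given $E$, we write $I_\epsilon=[E-\epsilon,E+\epsilon]$. Limits in $\epsilon$ are always taken as $\epsilon\downarrow0$.

\begin{theorem}[{\cite[Chapter 2]{Mat}, \cite[Theorem 7.15]{Rud}}]\label{diff_thm}
Let $\mu$ be a positive measure and let $\nu\ll\mu$ be a real measure. For $\mu$-almost every $E$, we have $\mu(I_\epsilon)>0$ for all $\epsilon>0$ and $\nu(I_\epsilon)/\mu(I_\epsilon)\to\frac{d\nu}{d\mu}(E)\in\mathbb{R}$. For $\mu_s$-almost every $E$, we have $\epsilon/\mu(I_\epsilon)\to0$.
\end{theorem}

\begin{theorem}[Fatou; see \cite{Sim}]\label{fatou_thm}
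Let $\nu$ be a real measure. For Lebesgue-almost every $E$, the integral $\int(t-E-i\epsilon)^{-1}\,d\nu(t)$ has a finite limit, and the imaginary part of the limit is $\pi$ times the density of $\nu_{ac}$ at $E$.
\end{theorem}

\subsection{Wronskians on a Half-Line}
When a half-line $G_v$ is fixed, we abbreviate $f_n=f(v_n)$ and $a_n=a_{v_nv_{n+1}}$. For complex functions $f,g$, set
\[
	W_n(f,g)=W_n^v(f,g)=a_n(f_ng_{n+1}-f_{n+1}g_n),\qquad n\geq1.
\]
Directly from \eqref{op_eq},
\begin{equation}\label{wr_eq}
	W_n(f,g)-W_{n-1}(f,g)=f_n\,((J-E)g)_n-g_n\,((J-E)f)_n,\qquad n\geq2.
\end{equation}
Thus the Wronskian of two solutions $\psi,\varphi$ on $G_v$ does not depend on $n$, and it is non-zero if they are linearly independent. If it equals $1$, then expanding the right-hand side shows that every function $f$ satisfies
\begin{equation}\label{var_eq}
	f_n=W_n(f,\varphi)\,\psi_n+W_n(\psi,f)\,\varphi_n.
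\end{equation}

\subsection{Spectral Measures on Star-Like Graphs}
For vertices $x,y$, let $\mu_{xy}(B)=\langle\delta_x,P(B)\delta_y\rangle$. These measures are real, since $J$ has real entries. Put $\mu=\sum_{o\in C}\mu_{oo}$.

\begin{claim}\label{cyc_claim}
Every $\delta_x$ is a finite linear combination of the vectors $J^k\delta_o$ with $k\geq0$ and $o\in C$. Consequently, $\mu$ and $P$ have the same null sets.
\end{claim}
\begin{proof}
The vector $J\delta_{v_n}-a_n\delta_{v_{n+1}}$ is supported in $C\cup\{v_1,\ldots,v_n\}$ and $a_n\neq0$, so the first assertion follows by induction on $n$. If $\mu(B)=0$, then $P(B)J^k\delta_o=J^kP(B)\delta_o=0$ for all $k$ and all $o\in C$, whence $P(B)=0$. The converse is clear.
\end{proof}

It therefore suffices to prove Theorem \ref{main_thm} for $\mu_s$ and $\mu_{ac}$. We will also use Green's formula on $C$: for any complex functions $f,g$ on $G$,
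\begin{equation}\label{green_eq}
	\sum_{x\in C}\Big[f(x)\,((J-E)g)(x)-g(x)\,((J-E)f)(x)\Big]=\sum_{v\in V_0}W_1^v(f,g).
\end{equation}
Indeed, the diagonal terms and the edges inside $C$ cancel, and only the edges $(v_1,v_2)$ remain.

\section{Proof of Theorem \ref{main_thm}}
Both halves of the theorem come from the next lemma. A norm without a subscript is the norm of $\ell^2(G)$.

\begin{lemma}\label{key_lemma}
Let $E\in\mathbb{R}$ and $v\in V_0$. Suppose that the vectors $w^\epsilon\in\ell^2(G)$, $\epsilon>0$, converge pointwise to a function $w$ and satisfy
\begin{equation}\label{approx_eq}
	\|(J-E)w^\epsilon\|_{\ell^2(G\setminus C)}\leq\epsilon\|w^\epsilon\|.
\end{equation}
\begin{enumerate}
	\item If $\epsilon\|w^\epsilon\|^2\to0$ and $w$ restricts to a non-zero solution on $G_v$, then this solution is subordinate.
	\item If $\epsilon\|w^\epsilon\|^2=O(1)$ and $\psi$ is a subordinate solution on $G_v$, then $W_1^v(\psi,w)=0$.
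\end{enumerate}
\end{lemma}
\begin{proof}
In case 1, let $\psi=w|_{G_v}$. In both cases, let $\varphi$ be any solution on $G_v$ which is linearly independent of $\psi$, scaled so that $W_n(\psi,\varphi)=1$. Summing this identity over $n<L$ gives $L-1\leq2\sup_n|a_n|\,\|\psi\|_L\|\varphi\|_L$. Hence
\[
	\epsilon_L:=\frac{1}{\|\psi\|_L\|\varphi\|_L}\longrightarrow0\qquad\text{as }L\to\infty.
\]
For $L\geq2$, put $f=w^{\epsilon_L}$ and
\[
	\alpha_L=W_1(f,\varphi),\qquad\beta_L=W_1(\psi,f),\qquad\eta_L=\epsilon_L\|f\|^2,\qquad r_L=\|\psi\|_L/\|\varphi\|_L.
\]
By \eqref{wr_eq}, \eqref{approx_eq} and the Cauchy--Schwarz inequality, for $n\leq L$ we have
\[
	|W_n(f,\varphi)-\alpha_L|\leq\epsilon_L\|f\|\,\|\varphi\|_L,\qquad|W_n(\psi,f)-\beta_L|\leq\epsilon_L\|f\|\,\|\psi\|_L.
\]
So \eqref{var_eq} gives $\|f-\alpha_L\psi-\beta_L\varphi\|_L\leq2\|f\|$, and therefore $\|\alpha_L\psi+\beta_L\varphi\|_L\leq3\|f\|$. Divide by $\|\varphi\|_L$ and note that $\|f\|^2/\|\varphi\|_L^2=\eta_Lr_L$. The triangle inequality yields
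\begin{equation}\label{key_eq}
	\big|\,|\alpha_L|\,r_L-|\beta_L|\,\big|\leq3\sqrt{\eta_Lr_L}.
\end{equation}
By pointwise convergence, $\alpha_L\to W_1(w,\varphi)$ and $\beta_L\to W_1(\psi,w)$.

In case 1, we have $\alpha_L\to1$, $\beta_L\to0$ and $\eta_L\to0$. Since $3\sqrt{\eta_Lr_L}\leq\frac12r_L+\frac92\eta_L$, it follows from \eqref{key_eq} that $(|\alpha_L|-\frac12)r_L\leq|\beta_L|+\frac92\eta_L$. Thus $r_L\to0$.

In case 2, we have $r_L\to0$, while $\alpha_L$ and $\eta_L$ are bounded. Thus \eqref{key_eq} forces $\beta_L\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
\emph{The singular part.} Since $G$ is countable, Theorem \ref{diff_thm} shows that for $\mu_s$-almost every $E$ we have $\epsilon/\mu(I_\epsilon)\to0$, and all the limits
\begin{equation}\label{psi_eq}
	\psi^o_E(x)=\lim_{\epsilon\downarrow0}\frac{\mu_{xo}(I_\epsilon)}{\mu(I_\epsilon)},\qquad x\in G,\ o\in C,
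\end{equation}
exist in $\mathbb{R}$. Fix such an $E$ and a vertex $o\in C$, and let
\[
	w^\epsilon=\frac{P(I_\epsilon)\delta_o}{\mu(I_\epsilon)}.
\]
Then $w^\epsilon\to\psi^o_E$ pointwise, and by the spectral theorem
\[
	\epsilon\|w^\epsilon\|^2=\frac{\epsilon\,\mu_{oo}(I_\epsilon)}{\mu(I_\epsilon)^2}\leq\frac{\epsilon}{\mu(I_\epsilon)}\to0,
	\qquad
	\|(J-E)w^\epsilon\|\leq\epsilon\|w^\epsilon\|\to0.
\]
The second relation shows that $\psi^o_E$ solves \eqref{ev_eq} on $G$. By part 1 of Lemma \ref{key_lemma}, it is subordinate or zero on every half-line, that is, $\psi^o_E\in S(E)$. Since $\sum_{o\in C}\psi^o_E(o)=1$, some $\psi^o_E$ is non-zero. Hence $E\in S$.

\medskip
\emph{The absolutely continuous part.} For $o\in C$, let
\[
	u^\epsilon=(J-E-i\epsilon)^{-1}\delta_o,\qquad\text{so that}\qquad u^\epsilon(x)=\int\frac{d\mu_{xo}(t)}{t-E-i\epsilon}.
\]
By Theorem \ref{fatou_thm}, there is a Borel set $F$ of full Lebesgue measure such that, for all $E\in F$ and $o\in C$, the vectors $u^\epsilon$ converge pointwise to a finite limit $u=u^o_E$. Moreover, $\mu_{ac}$ is supported on the set of $E\in F$ for which $\im u^o_E(o)>0$ for some $o\in C$. So it is enough to show that $u(o)$ is real when $E\in F\setminus N$.

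For $E\in F$ we have
\[
	(J-E)u^\epsilon=\delta_o+i\epsilon u^\epsilon,\qquad\epsilon\|u^\epsilon\|^2=\im u^\epsilon(o)=O(1).
\]
Thus $(J-E)u=(J-E)\overline{u}=\delta_o$, and part 2 of Lemma \ref{key_lemma} applies to $u^\epsilon$. If $E\notin N$, then each half-line $G_v$ carries a subordinate solution $\psi$, and the lemma gives $W^v_1(\psi,u)=0$. This means that $(u_1,u_2)$ is a complex multiple of the real vector $(\psi_1,\psi_2)$, and so $W^v_1(\overline{u},u)=0$. By \eqref{green_eq},
\[
	\overline{u(o)}-u(o)=\sum_{v\in V_0}W^v_1(\overline{u},u)=0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{mul_thm}}
By the spectral theorem \cite[Chapter 7]{BS} and Claim \ref{cyc_claim}, there is a unitary map $f\mapsto\hat f$ from $\ell^2(G)$ onto a direct integral $\int^\oplus\mathcal{H}_E\,d\mu(E)$ which turns $J$ into multiplication by $E$. By definition, $N_J(E)=\dim\mathcal{H}_E$. As in \cite{L1}, we identify this number with the rank of a matrix of derivatives.

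\begin{proof}[Proof of Theorem \ref{mul_thm}]
Every element of the direct integral is an almost everywhere limit of finite linear combinations of the $\hat\delta_x$, $x\in G$. Applying this to countably many elements whose values are total in each fibre, we see that the vectors $\hat\delta_x(E)$ are total in $\mathcal{H}_E$ for $\mu$-almost every $E$. By Claim \ref{cyc_claim}, the vectors $\hat\delta_o(E)$ with $o\in C$ already span $\mathcal{H}_E$. Their Gram matrix therefore has rank $N_J(E)$.

Since $\mu_{xo}(B)=\int_B\langle\hat\delta_x(E),\hat\delta_o(E)\rangle\,d\mu(E)$, Theorem \ref{diff_thm} and \eqref{psi_eq} show that this Gram matrix is $(\psi^o_E(x))_{x,o\in C}$ almost everywhere. We saw in Section 3 that $\psi^o_E\in S(E)$ for $\mu_s$-almost every $E$. The columns of the matrix are thus restrictions to $C$ of elements of $S(E)$, and its rank is at most $\dim S(E)$.
\end{proof}

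\section{Remarks}
\subsection{The set $S$ has Lebesgue measure zero}
Let $F$ be as in Section 3, and let $E\in F$, $\psi\in S(E)$ and $o\in C$. On every half-line we have $W_1^v(\psi,u^o_E)=0$, either because $\psi$ vanishes there or by part 2 of Lemma \ref{key_lemma}. Formula \eqref{green_eq} then gives $\psi(o)=0$. A solution which vanishes on $C$ vanishes on all of $G$, so $S\cap F=\emptyset$. In particular, $S$ carries all of $P_s$ and none of $P_{ac}$.

\subsection{The half-line and the line}
Since no one-dimensional spectral theory was assumed, the argument also reproves the classical cases. For $G=\mathbb{N}$, Theorem \ref{main_thm} gives the supports found in \cite{KP}, for bounded coefficients. For $G=\mathbb{Z}$, it gives the discrete form of those found in \cite{G}. On $\mathbb{Z}$ a solution is determined by its restriction to one half-line, so $\dim S(E)\leq1$. Theorem \ref{mul_thm} then becomes the discrete form of Kac's theorem \cite{Kac} that the singular spectrum is simple.

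\end{document}
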